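# Exact Quadtrees, Steiner Spanners, and Distances in Sparse Hyperbolic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct quadtrees that preserve distances exactly in every Gromov-hyperbolic graph that excludes a topological minor. This class contains all hyperbolic graphs that are planar, exclude a minor, or have bounded degree, and its members can have polynomial treewidth. In linear time we compute a constant number of quadtrees, with a constant number of portals per cell, that capture all shortest paths. The same quadtrees work for every choice of real edge lengths from a fixed range.

It follows that every terminal set $P$ has a Steiner spanner of stretch $1$ with $O(|P|)$ edges. For unit lengths we also get an exact distance oracle with linear space and constant query time, exact distance labels of the optimal size $O(\log^2 n)$, exact dynamic nearest neighbour search, and a linear-time algorithm for the diameter and all eccentricities. Finally, we show that our exponential dependence on the hyperbolicity is necessary for bounded degree, and that the results do not extend to classes of bounded expansion.

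## 1 Introduction

Negatively curved spaces resemble trees at large scales, and much of their algorithmic theory tries to exploit this. Kisfaludi-Bak and van Wordragen [19] did so with a quadtree for hyperbolic space. They showed that a few shifted copies of it suffice to catch every pair of points at the right scale. In fixed dimension this gives linear-size Steiner $(1+\varepsilon)$-spanners and approximate nearest neighbours. Because hyperbolic space is locally Euclidean, they ask how much more can be achieved when the points are spread out.

The standard model of large-scale negative curvature is a *$\delta$-hyperbolic graph*. Examples are hyperbolic tilings, nets of hyperbolic space, and Cayley graphs of hyperbolic groups. The general algorithms for such graphs have an additive error. The diameter and eccentricities can be found in linear time with error $O(\delta)$ [5, 6], and labels of $O(\log^2n)$ bits give distances with error $O(\delta\log n)$ [5, 12]. Even for the graph of the binary tiling, the linear-size Steiner spanner of Park and Vigneron [25] has additive error $2$.

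Exact algorithms usually rely on small separators, and these are not available here. A piece of the three-dimensional binary tiling with $n$ tiles can contain a grid of side $\Omega(\sqrt n)$. This leads to two questions.

> *Q1. Do sparse hyperbolic graphs have quadtrees that lose no distance information?*
>
> *Q2. Can their distance problems be solved exactly, about as efficiently as in trees?*

We show that both answers are yes if sparsity means excluding a topological minor. They are no for bounded expansion, the next standard notion of sparsity.

**Our contribution.** Let $d(u,v)$ be the number of edges on a shortest path from $u$ to $v$. A *$\lambda$-path* is a path in which every subpath, say from $a$ to $b$, has at most $\lambda\,d(a,b)$ edges. If the edges have real lengths $w\colon E\to[1,\lambda]$, then we write $d_w$ for the resulting distance. Every shortest path for $w$ is a $\lambda$-path.

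In Theorems 1–4 we fix integers $\delta,\lambda\ge1$ and $h\ge4$. The graph $G=(V,E)$ is connected, has $n$ vertices, is $\delta$-hyperbolic, and contains no subdivision of $K_h$.

**Theorem 1.** *There is a constant $k$ such that in $O(n)$ time we can compute:*

- *at most $k$ rooted trees, each with leaf set $V$ and $O(n)$ nodes;*
- *for each node $x$ a set $S(x)\subseteq V$ of at most $k$ portals, where $S(u)=\{u\}$ for a leaf $u$;*
- *for each vertex $s$ a set $W(s)$ of at most $k$ vertices.*

*They have the following properties.*

*(i) If the leaf $u$ lies below the node $y$, and $y$ lies below $x$, then every $\lambda$-path from $u$ to a vertex of $S(x)$ meets $S(y)$.*

*(ii) For all $u\neq v$, the following holds in one of the trees. Let $y$ and $y'$ be the children of the lowest common ancestor of $u$ and $v$ that lead to $u$ and to $v$. Then every $\lambda$-path from $u$ to $v$ visits some $s\in S(y)$, $z\in W(s)\cap W(s')$ and $s'\in S(y')$ in this order (they may coincide).*

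*As a function of $\delta$, we have $k=\Delta^{O(\delta)}$ if $G$ has maximum degree $\Delta\geq2$. If $G$ has no $K_h$ minor, then such trees exist with $k=O(\delta^{2h})$.*

An *exact Steiner spanner* for $P\subseteq V$ is a graph on $P$ and some further vertices of $G$, in which each edge $xy$ has length $d_w(x,y)$ and any $u,v\in P$ have distance exactly $d_w(u,v)$.

**Theorem 2.** *For all lengths $w\colon E\to[1,\lambda]$, every $P\subseteq V$ has an exact Steiner spanner with $O(k^3|P|)$ edges. After $O(n)$ preprocessing, a terminal can be inserted or deleted in $O(\log|P|+\alpha(n))$ time, changing $O(1)$ edges.*

Here $\alpha$ is the inverse Ackermann function. For bounded degree the edge bound also holds in infinite graphs. It therefore applies to any finite subset of a hyperbolic group, and in fixed dimension it removes the additive error for the binary tiling. It also applies to the graph that joins the points of a maximal $1$-separated subset of hyperbolic space at distance at most $3$, with their hyperbolic distances as lengths.

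**Theorem 3.** *Let $w\colon E\to[1,\lambda]$.*

*(i) After $O(n)$ preprocessing we can report $d_w(u,v)$ in $O(\alpha(n))$ time, and in $O(1)$ time for unit lengths. For bounded degree we can instead support both queries and changes to an edge length in $O(\log n)$ time.*

*(ii) For unit lengths, $G$ has exact distance labels of $O(\log^2n)$ bits.*

*(iii) Using $O(n\log n)$ space we can maintain a set $P\subseteq V$ with update time $O(\log^2 n)$, and find an exact nearest neighbour in $P$ of any vertex in $O(\log n)$ time.*

The label size is optimal already for binary trees [13].

**Theorem 4.** *For all $u\in V$ together, we can compute $\max_v d(u,v)$ and $\sum_v d(u,v)$ in $O(n)$ time. For maximum degree $\Delta$ the time is $2^{\Delta^{O(\delta)}}n$. For lengths $w\colon E\to[1,\lambda]$ the corresponding values can be computed in $n\log^{O(1)}n$ time.*

These values give the exact diameter, centre, median, Wiener index and closeness centralities.

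Our last theorem marks the limits of these results. In Orthogonal Vectors we are given two sets of $N$ Boolean vectors, and ask whether a vector of the first is orthogonal to a vector of the second.

**Theorem 5.** *Let $c\geq1$.*

*(i) In $\delta$-hyperbolic graphs of maximum degree $3$, exact Steiner spanners can require $2^{\Omega(\delta)}$ edges per terminal, and exact labels can require $2^{\Omega(\delta)}$ bits.*

*(ii) If the diameter of $\delta$-hyperbolic graphs of maximum degree $4$ can be found in $2^{2^{o(\delta)}}n^c$ time, then Orthogonal Vectors in polylogarithmic dimension can be solved in $N^{c+o(1)}$ time.*

*(iii) There is a class of bounded expansion and bounded hyperbolicity in which exact Steiner spanners require $\Omega(|P|^2/\log|P|)$ edges and exact labels require $\Omega(\sqrt n)$ bits. An $O(n^c)$-time diameter algorithm for this class has the same consequence as in (ii).*

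The main idea is to separate shortest paths instead of vertices. A cell may have many edges leaving its subtree, but a shortest path to a distant target has to climb towards the root inside a narrow tube. Such a tube can contain arbitrarily many vertices. However, many disjoint paths through it would form a subdivided clique, so a constant number of portals meets them all.

**Further related work.** The closest exact result is due to Kopczyński and Celińska-Kopczyńska [22]. They represent an unweighted bounded-degree hyperbolic graph by one tree together with a relation between nearby nodes. Distances are found by walking up this tree, and distance patterns are counted with update time polynomial in the radius of the graph. The states in Section 4.2 play the role of their nodes, and of Cannon's cone types [3]. In their setting, the linear bound of Theorem 4 could also be derived from their structure. Theorem 1 differs by allowing unbounded degree and real lengths, and by replacing the relation with lowest common ancestors in a few trees. This last feature gives spanners, labels and queries whose cost is independent of the radius.

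Krauthgamer and Lee [23] gave approximate data structures for locally doubling hyperbolic spaces. Kisfaludi-Bak and van Wordragen [20] approximate hyperbolic point sets by a union of trees, and obtain Steiner spanners with additive error $\varepsilon$. Exact linear-time algorithms are known for a central vertex in bounded-degree hyperbolic graphs [5] and for all eccentricities in hyperbolic Helly graphs [7]. Planar hyperbolic graphs have logarithmic treewidth [21], which already gives polylogarithmic labels in that case.

**Organisation of the paper.** Section 2 collects tools from hyperbolicity and sparsity. Section 3 builds the quadtrees and proves Theorem 1. Section 4 proves Theorems 5, 2 and 3, and Section 5 proves Theorem 4. The lemma that supplies the portals is proved in Section 6, and Section 7 lists open questions.

## 2 Preliminaries

Our algorithms are deterministic and run on a word RAM that can also add and compare edge lengths in constant time. We use the standard structures that answer lowest common ancestor and level ancestor queries in $O(1)$ time after linear preprocessing. Balls and diameters refer to $d$.

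The *Gromov product* is $(u|v)_o=\frac12(d(o,u)+d(o,v)-d(u,v))$. The graph is *$\delta$-hyperbolic* if all vertices satisfy
$$(u|v)_o\ge\min\{(u|x)_o,(x|v)_o\}-\delta.$$
Fix a root $\rho$ and a breadth-first search tree. The *level* of $u$ is $\ell(u)=d(\rho,u)$, and $u[t]$ is its ancestor of level $t$. We write $(u|v)$ for $(u|v)_\rho$ and set $\theta=4\delta$. By the triangle inequality,
$$\ell(u)-d(u,v)\le (u|v)\le\min\{\ell(u),\ell(v)\}.\tag{1}$$

**Lemma 6.** *Let $t\geq0$ be an integer.*

*(a) If $t\le(u|v)$, then $d(u[t],v[t])\le\theta$.*

*(b) If $u[t]$ and $v[t]$ exist, then $(u|v)\ge t-\frac12d(u[t],v[t])$.*

*(c) There is a positive integer $\beta=O(\lambda^2\delta)$ such that every $\lambda$-path from $u$ to $v$ has a vertex of level at most $(u|v)+\beta$.*

*Proof.* Let $a'$ and $b'$ lie at distance $t\le(a|b)_o$ from $o$, on shortest paths from $o$ to $a$ and to $b$. Two applications of hyperbolicity give $(a'|b')_o\ge t-2\delta$, that is, $d(a',b')\le\theta$. The case $o=\rho$ is (a). Part (b) follows from $d(u,v)\le \ell(u)+\ell(v)-2t+d(u[t],v[t])$.

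For (c), use the same bound with $o=u$, $a=v$, $b=\rho$ and $t=\lfloor\ell(u)-(u|v)\rfloor$. It shows that a shortest path from $u$ to $v$ has a vertex of level at most $(u|v)+\theta+1$. By the Morse lemma, a $\lambda$-path and a shortest path with the same ends have Hausdorff distance $O(\lambda^2\delta)$ [14]. ∎

Given a linear order on $V$, let $W_r(v)$ be the set of vertices $z$ for which some path from $v$ to $z$ with at most $r$ edges has $z$ as its smallest vertex. Let $\omega=\max_v|W_r(v)|$. A class has *bounded expansion* exactly when, for each $r$, its graphs have orders with bounded $\omega$ [28]. We use three facts.

- For fixed $h$ and $r$, a graph without a subdivision of $K_h$ has $O(n)$ edges, and an order with $\omega=O(1)$ can be found in $O(n)$ time. This holds in every class of bounded expansion [9].
- A graph without a $K_h$ minor has an order with $\omega=O(r^{h-1})$ [17].
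- For maximum degree $\Delta$, every order has $\omega\le\Delta^{r+1}$.

**Lemma 7.** *For constant $r$ and $\omega$, we can compute all sets $W_r(v)$ in $O(n)$ time, together with numbers $e(v,z)$ for $z\in W_r(v)$, such that*
$$\hat d(s,s')=\min\{e(s,z)+e(s',z): z\in W_r(s)\cap W_r(s')\}$$
*is at least $d_w(s,s')$, with equality whenever $\lambda\,d(s,s')\le r$.*

*Proof.* Process the vertices $z$ in increasing order. Search to depth $r$ from $z$, run $r$ rounds of Bellman–Ford on the vertices reached, and delete $z$. A vertex $v$ is reached exactly when $z\in W_r(v)$, so the total time is $O(r\omega|E|)$. We obtain the least length $e(v,z)$ of a path from $v$ to $z$ that has at most $r$ edges and smallest vertex $z$. If $\lambda\,d(s,s')\le r$, then a shortest path for $w$ from $s$ to $s'$ has at most $r$ edges, and its smallest vertex gives equality. ∎

We also need representative sets, which go back to Monien [24].

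**Lemma 8.** *Let $p$ and $q$ be constants, and let $\mathcal F$ be a list of weighted sets of size at most $p$. In $O(|\mathcal F|)$ time we can find a sublist of at most $(p+1)^q$ sets with the following property. If $|X|\le q$ and some member of $\mathcal F$ is disjoint from $X$, then the sublist contains a heaviest such member.*

*Proof.* Build a search tree whose nodes are sets $Y$, starting from $Y=\emptyset$. Each node stores a heaviest member of $\mathcal F$ disjoint from $Y$, if there is one. If $|Y|<q$, it has a child $Y\cup\{x\}$ for each $x$ in the stored set. Given $X$, descend along elements of $X$ until the stored set avoids $X$. Since $Y\subseteq X$ throughout, this ends within $q$ steps at a heaviest member avoiding $X$. ∎

## 3 A quadtree with exact portals

### 3.1 Portals

We first determine where a $\lambda$-path can enter a level.

**Lemma 9.** *Let $\gamma$ be a $\lambda$-path from $u$ to $v$, and let $t$ be an integer with $(u|v)+\beta\le t\le\ell(u)$. Then $\gamma$ has a vertex of level $t$, and the first such vertex $x$ satisfies $d(x,u[t])\le2\beta+\theta$.*

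*Proof.* The level changes by at most one along an edge, so $x$ exists by Lemma 6(c). The subpath from $u$ to $x$ is a $\lambda$-path whose levels are all at least $t$. Applying Lemma 6(c) to it gives $(u|x)\ge t-\beta\geq0$. Hence $d(u[t-\beta],x[t-\beta])\le\theta$, and the bound follows. ∎

Set $R=2\beta+10\theta$ and $\kappa=\lambda(4\beta+3\theta)$.

**Definition 10.** A *step* is a walk with at most $\kappa$ edges whose last vertex has level exactly $\theta$ less than its first. An *$m$-wire* of a vertex $c$ is a concatenation of $m$ steps that starts within distance $R$ of $c$. A $0$-wire is a single vertex within distance $R$ of $c$.

**Lemma 11.** *There are constants $m$ and $q$ such that in $O(n)$ time we can compute, for every vertex $c$, a set $H(c)$ of at most $q$ vertices that meets every $m$-wire of $c$. All its vertices lie within distance $R+m\kappa$ of $c$. If $G$ has no $K_h$ minor, then $m=O(\delta)$ and $q=O(\delta^3)$.*

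We prove this in Section 6. For maximum degree $\Delta$ we simply take $m=0$ and let $H(c)$ be the ball of radius $R$ around $c$, so that $q\le\Delta^{R+1}$.

### 3.2 Quadtree construction

Set
$$D=R+m\kappa,\qquad M=D+m\theta+\beta,\qquad r=9\lambda M.$$
Note that $M>D>9\theta$. Fix an order with bounded $\omega$ for this $r$, and let $W=W_r$.

Our substitute for shifted grids comes from the neighbourhood covers of Grohe, Kreutzer and Siebertz [15].

**Lemma 12.** *In $O(n)$ time we can compute partitions $\Pi_1,\dots,\Pi_\omega$ of $V$ into parts of diameter at most $8\theta$, such that every ball of radius $2\theta$ lies in a part of some $\Pi_i$.*

*Proof.* Let $X_z=\{v:z\in W_{4\theta}(v)\}$. This set has diameter at most $8\theta$. A ball of radius $2\theta$ lies in $X_z$ when $z$ is its smallest vertex.

Colour $V$ greedily in increasing order with $\omega$ colours, so that each $z'$ differs in colour from the other members of $W_{8\theta}(z')$. If $z<z'$ and $X_z$ meets $X_{z'}$, then $z\in W_{8\theta}(z')$. Thus the sets $X_z$ with $z$ of colour $i$ are disjoint. Adding singletons turns them into $\Pi_i$. ∎

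We build one quadtree for each $i\le\omega$ and each $\tau\in\{0,\dots,M-1\}$. It uses the levels $t\ge0$ with $t\equiv\tau\pmod M$.

- The *cells* of level $t$ are the non-empty intersections of parts of $\Pi_i$ with $\{v:\ell(v)=t\}$. Each cell $x$ has an arbitrary representative $c(x)\in x$, and its portals are $S(x)=H(c(x))$.
- The parent of a cell $x$ of level $t\ge M$ is the cell containing $c(x)[t-M]$.
- Each vertex $u$ is a leaf of level $\ell(u)$, with $S(u)=\{u\}$. Its parent is the cell containing $u[t]$, where $t$ is the largest used level with $t\le\ell(u)$, if there is one.
- All nodes still without a parent become children of a root that has no portals.

There are at most $n$ cells, and each has a leaf as a child. Each tree is built in $O(n)$ time. The next lemma shows that the errors from choosing representatives do not accumulate.

**Lemma 13.** *If the leaf $u$ lies below a cell $x$ of level $t$, then $x$ contains a vertex within distance $\theta$ of $u[t]$. Consequently $d(c(x),u[t])\le9\theta$, and every portal of $x$ is within distance $2M$ of $u[t]$.*

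*Proof.* The consequences hold because $x$ has diameter at most $8\theta$ and $D+9\theta\le2M$. For the first statement we use induction upwards from $u$. It holds for the parent of $u$ by construction. If it holds for $x$ and $t\ge M$, then $(c(x)|u)\ge t-9\theta/2\ge t-M$ by Lemma 6(b). By Lemma 6(a), the vertex $c(x)[t-M]$ of the parent cell is within distance $\theta$ of $u[t-M]$. ∎

**Lemma 14.** *Let the leaf $u$ lie below a cell $y$ of level $t$, and suppose $(u|v)\le t-M+D$. Then every $\lambda$-path from $u$ to $v$ meets $S(y)$ at or before its first vertex of minimum level.*

*Proof.* The assumption says that $(u|v)+\beta\le t-m\theta$. For $j=0,\dots,m$, let $x_j$ be the first vertex of level $t-j\theta$ on the path. By Lemma 9 it exists and is within distance $2\beta+\theta$ of $u[t-j\theta]$. These vertices appear in order, and none comes after the first vertex of minimum level.

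We have $d(x_j,x_{j+1})\le4\beta+3\theta$, so the subpath between them is a step. Lemma 13 gives $d(c(y),x_0)\le R$. The subpath from $x_0$ to $x_m$ is therefore an $m$-wire of $c(y)$, and it meets $H(c(y))$. ∎

### 3.3 Covering with quadtrees

*Proof of Theorem 1.* Property (i) is trivial if $y=u$, if $y=x$, or if $x$ is the root. Otherwise $y$ is a cell of some level $t$, and $x$ is a cell of level at most $t-M$. Every $s\in S(x)$ then has $(u|s)\le\ell(s)\le t-M+D$, so Lemma 14 applies.

For (ii), let $t=\lfloor(u|v)\rfloor$. Choose $\tau\equiv t\pmod M$, and choose $i$ such that the ball of radius $2\theta$ around $u[t]$ lies in one part of $\Pi_i$. By Lemmas 13 and 6(a), the cells of level $t$ above $u$ and above $v$ both meet this ball. They are therefore the same cell $x$.

If $u$ and $v$ were also below a common cell of level $t+M$, then $d(u[t+M],v[t+M])\le10\theta$. Lemma 6(b) would give $(u|v)\ge t+M-5\theta\ge t+1$, a contradiction. So $x$ is their lowest common ancestor.

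Each of $y$ and $y'$ is a leaf or a cell of level $t+M$, and $(u|v)\le t+D$. Consider a $\lambda$-path from $u$ to $v$. It visits some $s\in S(y)$ at or before its first vertex of minimum level: this is Lemma 14 if $y$ is a cell, and otherwise we take $s=u$. By symmetry it visits some $s'\in S(y')$ at or after its last vertex of minimum level. By Lemma 13,
$$d(s,s')\le 3M+\theta+3M\le7M.\tag{2}$$
The subpath from $s$ to $s'$ thus has at most $r$ edges, and its smallest vertex lies in $W(s)\cap W(s')$.

We can take $k=\max\{\omega M,q\}$. For maximum degree $\Delta$ we have $m=0$ and $r=O(\delta)$, so $k=\Delta^{O(\delta)}$. Without a $K_h$ minor we have $M,r=O(\delta^2)$, and the order of [17] gives $k=O(\delta^{2h})$. ∎

For bounded degree, finiteness of $G$ was used only to count nodes and time. In an infinite graph we order $V$ by any enumeration, and (i) and (ii) hold unchanged.

## 4 Steiner spanners and exact nearest neighbours

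### 4.1 Lower bounds

Suppose a map $f$ from a graph to a tree $Y$ satisfies $d_Y(f(u),f(v))\le d(u,v)\le d_Y(f(u),f(v))+C$. Then $f$ changes Gromov products by at most $C$, so the graph is $2C$-hyperbolic. We use this to make hard instances hyperbolic.

Let $G$ be connected with maximum degree at most $4$. Let $A$ be an independent set, let $B$ be another non-empty vertex set, and put $f(v)=d(v,A)$. Suppose that for some $L\ge2$ we have $f\ge L$ on $B$ and $f\le L+2$ everywhere. Form $G^+$ by adding a path $z_1,\dots,z_{L-1}$, the *spine*, and joining $z_i$ to every $v$ with $f(v)=i$.

**Lemma 15.** *The graphs $G^+$ have bounded hyperbolicity and bounded expansion. Vertices $a\in A$ and $b\in B$ have distance at least $L$ in $G^+$, with equality if and only if they have distance $L$ in $G$. If $G$ has diameter at most $L$, then so does $G^+$.*

*Proof.* Put $f(z_i)=i$. Then $f$ changes by at most one along every edge. Walking via the spine shows that $u$ and $v$ have distance at most $|f(u)-f(v)|+8$, which bounds the hyperbolicity.

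Order the spine first. Then $W_r(v)$ has at most $2r+1$ spine vertices. Its other members are reached by paths inside $G$, so there are at most $4^{r+1}$ of them. This gives bounded expansion.

A path from $a$ to $b$ that uses the spine has two edges on which $f$ is constant, so its length is at least $L+2$. Finally, if $G$ has diameter at most $L$, then every vertex is within distance $2$ of the spine, which has length $L-2$. ∎

The two constructions below adapt the counting method of [13] and the diameter reductions of [11, 26].

*Proof of Theorem 5.* Take an $N\times N$ Boolean matrix with row set $A$ and column set $B$, where $N=2^j$. Make each element of $P=A\cup B$ the root of its own complete binary tree with $N$ leaves. Join the $b$-th leaf of the tree of $a$ to the $a$-th leaf of the tree of $b$. Use a path of length $1$ if entry $(a,b)$ is one, and of length $2$ otherwise.

With $L=2j+1$, the distance $d(a,b)$ is $L$ in the first case and $L+1$ in the second. The graph has $O(N^2)$ vertices and maximum degree $3$. Its diameter, and hence its hyperbolicity, is $O(\log N)$.

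The distances within $P$ determine the matrix, which carries $N^2$ bits. A spanner can be written down with $O(\log N)$ bits per edge. So some matrix requires $\Omega(N^2/\log N)$ edges, and some matrix requires a label of $\Omega(N)$ bits. This proves (i). Passing to $G^+$ proves the first part of (iii).

Now let $A$ and $B$ be sets of $N$ vectors of dimension $2^g$, where $g\ge1$ and $N$ is a power of two. Let $Y$ be a complete binary tree whose left leaves are $A$ and whose right leaves are $B$. Let $K$ be its diameter. Take $2^g$ copies of $Y$ and extend them as follows.

- For each node $x$ of $Y$, add a complete binary tree of depth $g$ with root $\hat x$ whose leaves are the copies of $x$.
- If $x$ is a vector with $x_i=0$, subdivide the edge of this tree at the $i$-th copy of $x$.
- For each vector $x$, attach to $\hat x$ a pendant path of length $g+3$ ending in $x^*$.

The graph has $O(2^gN)$ vertices and maximum degree $4$. Projecting onto $Y$ shows that it is $O(g)$-hyperbolic. Let $L=K+2g+2(g+3)$.

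For $a\in A$ and $b\in B$, a path from $a^*$ to $b^*$ uses both pendant paths, at least $g$ edges in each of the added trees of $a$ and $b$, and at least $K$ edges in copies of $Y$. It can have length $L$ only by staying in one copy $i$ with $a_i=b_i=1$. Hence $L\le d(a^*,b^*)\le L+2$, and the value is $L$ exactly when $a$ and $b$ are not orthogonal.

In general $d(\hat x,\hat y)\le d_Y(x,y)+2g+2$, and each vertex off the pendant paths is within distance $g+1$ of some $\hat x$. So a pair that includes such a vertex has distance at most $L$. The same holds for two pendant vertices on the same side, since then $d_Y\le K-2$. Thus the diameter is at most $L$ exactly when there is no orthogonal pair.

In polylogarithmic dimension we have $\delta=O(\log\log N)$, so $2^{2^{o(\delta)}}=N^{o(1)}$. This proves (ii). Applying Lemma 15 to the two sets of endpoints $x^*$ completes (iii). ∎

### 4.2 Distance queries

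We return to the graph $G$ of Theorem 1.

*Proof of Theorem 3(i).* Let $u$ lie below $y$, and let the parent of $y$ be a cell $x$. By Theorem 1(i), every $s\in S(x)$ satisfies
$$d_w(u,s)=\min_{s'\in S(y)}\bigl(d_w(u,s')+d_w(s',s)\bigr).\tag{3}$$
Here $d(s',s)\le5M$ by Lemma 13, so Lemma 7 supplies the matrix of values $d_w(s',s)$. Pad it with $\infty$ to size $k\times k$ and store it on the tree edge $yx$.

The distances from $u$ to the portals of any ancestor are now a $(\min,+)$-product along a tree path. Products along tree paths in any semigroup can be found in $O(\alpha(n))$ time after linear preprocessing [1, 4].

For a query $u\ne v$, find $y$ and $y'$ in each tree and evaluate
$$\min_{s\in S(y),\,s'\in S(y')}\bigl(d_w(u,s)+\hat d(s,s')+d_w(s',v)\bigr).$$
This is always at least $d_w(u,v)$. By Theorem 1(ii) and (2), it equals $d_w(u,v)$ in one tree.

For bounded degree, an edge length affects only $O(1)$ matrices and $O(1)$ values $e(v,z)$. Storing the matrices in dynamic trees [27] gives updates and queries in $O(\log n)$ time.

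For unit lengths, let $u$ lie below a non-root node $y$, possibly $y=u$. Define the *profile* of $u$ at $y$ by
$$\pi(s)=d(u,s)-(\ell(u)-\ell(y))\qquad(s\in S(y)).$$
By Lemma 13 its values are integers in $[-2M,2M]$. Call $(y,\pi)$ a *state* if some leaf has profile $\pi$ at $y$. There are at most $(4M+1)^k$ states per node. By (3), the state of $u$ at $y$ determines its state at the parent cell of $y$. The states therefore form a forest of size $O(n)$, which we build bottom-up. One level ancestor query in this forest replaces the matrix product. ∎

### 4.3 Steiner spanners

*Proof of Theorem 2.* In each tree, call a node *occupied* if its subtree contains a leaf from $P$, and *branching* if it has at least two occupied children. We *keep* the leaves in $P$, the branching nodes, and their occupied children. At most $4|P|$ nodes are kept.

For each kept node $y$, join every $s\in S(y)$ to all of $W(s)$. Also join it to all of $S(x)$, where $x$ is the nearest kept proper ancestor of $y$, if there is one. Over all trees this gives $O(k^3|P|)$ edges.

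By Theorem 1(i) and induction along kept ancestors, the spanner preserves the distance from $u\in P$ to each portal of each kept ancestor of $u$. For distinct $u,v\in P$, the nodes $y$ and $y'$ of Theorem 1(ii) are kept. A shortest path from $u$ to $v$ visits $s,z,s'$ in order, and the spanner preserves the length of each of the four resulting parts. So the spanner is exact.

For updates, store the terminals and the kept nodes in two balanced search trees, sorted by preorder. This order plays the role of the L-order of [19]. When $p$ is inserted, its lowest previously occupied ancestor $x$ is the deeper of its lowest common ancestors with the two adjacent terminals.

The only nodes that can become kept are $p$, $x$, the child of $x$ above $p$, and, if $x$ was not branching, its previously occupied child. If $x$ was not branching, the old kept nodes strictly below it have a unique highest member, namely the first one after $x$ in preorder. Thus $O(1)$ ancestor links change, and we find them in $O(\log|P|)$ time. Theorem 3(i) gives the lengths of the new edges. A deletion reverses these changes. ∎

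### 4.4 Labels and nearest neighbours

Take a centroid decomposition of each tree. It divides the tree recursively into *pieces* and has depth $O(\log n)$. A piece with centroid $c$ *contributes* the following vertices to each leaf $u$ that it contains: the set $S(c)$ and, if $c$ is a proper ancestor of $u$, the sets $W(s)$ for all portals $s$ of the child of $c$ leading to $u$.

**Lemma 16.** *For all $u\ne v$ there is a tree with the following property. Every $\lambda$-path from $u$ to $v$ contains a vertex that their smallest common piece contributes to both.*

*Proof.* Take the tree of Theorem 1(ii). The centroid $c$ of the smallest common piece lies on the tree path from $u$ to $v$. If $c$ is their lowest common ancestor, use $z$. Otherwise we may assume that $c$ lies on the tree path from $u$ to $y$. By Theorem 1(i), the subpath from $u$ to $s\in S(y)$ meets $S(c)$. ∎

*Proof of Theorem 3(ii) and (iii).* Let $\Lambda(u)$ consist of the $O(\log n)$ vertices contributed to $u$. It includes $u$ itself. By Lemma 16,
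$$d_w(u,v)=\min_{z\in\Lambda(u)\cap\Lambda(v)}\bigl(d_w(u,z)+d_w(z,v)\bigr).$$
Storing $\Lambda(u)$ with its distances from $u$ gives the labels.

For nearest neighbours, each vertex $z$ keeps a heap of the points $p\in P$ with $z\in\Lambda(p)$, keyed by $d_w(p,z)$. An update changes $O(\log n)$ heaps. A query $u$ reads the minimum of the heap of each $z\in\Lambda(u)$, adds $d_w(u,z)$, and returns the best result. ∎

## 5 Eccentricities and distance sums

When degrees are unbounded, a node can be near many others, so we cannot list all nearby pairs. We handle them in groups instead. The *equality pattern* of two tuples $a$ and $b$ is the set $\{(i,j):a_i=b_j\}$.

**Lemma 17.** *Suppose we have $O(n)$ items. Each has a weight, one of $O(1)$ colours, and a tuple of $O(1)$ distinct integers of size $O(n)$. Let $\varphi(I,I')$ be a condition that depends only on the colours and the equality pattern of $I$ and $I'$. In $O(n)$ time we can compute, for every $I$, the sum and the maximum of the weights of the items $I'$ satisfying $\varphi(I,I')$.*

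*Proof.* It suffices to treat one pair of colours and one pattern. Use radix sort to group the items by their entries in the matched positions. Within a group, $I$ and $I'$ have exactly this pattern if and only if their sets $U(I)$ and $U(I')$ of unmatched entries are disjoint. Lemma 8 then gives the maximum. The sum equals
$$\sum_{X\subseteq U(I)}(-1)^{|X|}\sum_{I':\,X\subseteq U(I')}\operatorname{weight}(I').$$
Another radix sort computes all inner sums and delivers them to the items $I$. ∎

*Proof of Theorem 4 for unit lengths.* Take $\lambda=1$, and build one more quadtree from the partition into singletons, with $\tau=0$. Lemmas 13 and 14, property (i) and the state forest all apply to it, since they use only the diameter bound on parts. The cell of level $t$ above $u$ is now $\{u[t]\}$.

Call $u$ and $v$ *close at $t$* if $u[t]$ and $v[t]$ exist and have distance at most $\theta$. Every pair is close at $0$. By Lemma 6, closeness at $t\ge M$ implies closeness at $t-M$. So each ordered pair $(u,v)$, including $u=v$, has a unique *splitting level*: the multiple $t$ of $M$ such that the pair is close at $t$ but not at $t+M$. By Lemma 6(a) it satisfies $(u|v)<t+M$.

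For a multiple $t\le\ell(u)$ of $M$, let $y_t(u)$ be the cell of level $t+2M$ above $u$, or the leaf $u$ if $\ell(u)<t+2M$. If $\pi$ is the profile of $u$ there, we call $(t,y_t(u),\pi)$ an *item* and $u$ a *member* of it. Each state gives at most two items, so there are $O(n)$ items.

The members of an item agree on $u[t]$ and on $u[t+M]$, or on its absence. Hence whether $(u,v)$ has splitting level $t$ depends only on their items $(t,y,\pi)$ and $(t,y',\pi')$. If it does, we say that these items *interact*. In that case Lemma 14 applies from both ends of a shortest path, as in the proof of Theorem 1. This gives $d(u,v)=\ell(u)+\ell(v)-2t+g$, where
$$g=\min_{s\in S(y),\,s'\in S(y')}\bigl(\pi(s)+d(s,s')+\pi'(s')\bigr)-(\ell(y)-t)-(\ell(y')-t).$$
All distances $d(s,s')$ here are at most $9M=r$. So they equal $\hat d(s,s')$, and $g$ is a bounded integer.

Give an item the tuple that lists, without repetition, a separate symbol for $t$ and the vertices of $W(s)$ for $s\in S(y)\cup\{u[t],u[t+M]\}$. Its colour records $\ell(y)-t$, the values of $\pi$, and whether $u[t+M]$ exists. For each of these vertices $s$, it also records the positions of $W(s)$ in the tuple and the values $e(s,\cdot)$.

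By Lemma 7, the colours and the equality pattern of two items determine whether they interact, and if so the value of $g$. We now make three passes.

1. Going up the state forest, compute for each item the number of its members and the sum and maximum of their levels.
2. Apply Lemma 17 for each value of $g$. This gives, for each item, the sum and maximum of $\ell(v)-2t+g$ over the members $v$ of all items that interact with it.
3. Going down the state forest, combine these values over all items that contain a given vertex $u$.

For fixed $u$, each $v$ is counted exactly once. Adding $\ell(u)$ to the maximum and $n\ell(u)$ to the sum gives the result. For maximum degree $\Delta$, all constant factors are $2^{k^{O(1)}}=2^{\Delta^{O(\delta)}}$. ∎

With real lengths the number of profiles is no longer bounded. We use range searching instead, following Cabello and Knauer [2]; see also [8].

*Proof of Theorem 4 for real lengths.* Let $J(u,v)$ list, for each tree, the depth of the smallest piece containing $u$ and $v$. There are $\log^{O(1)}n$ possible lists. Fix one list $J$, and consider the vertices that lie in pieces of these depths.

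Let $z_1(u),z_2(u),\dots$ be the vertices that these pieces contribute to $u$, padded with copies of $u$ to a common constant length. Put $f_a(u)=d_w(u,z_a(u))$. If $u\ne v$ and $J(u,v)=J$, then Lemma 16 gives
$$d_w(u,v)=\min\{f_a(u)+f_b(v):z_a(u)=z_b(v)\}.$$

Fix $(a,b)$ as well. Consider the condition that $u\ne v$, that $J(u,v)=J$, and that $(a,b)$ is the lexicographically first minimiser. It is a Boolean combination of $O(1)$ comparisons between a number depending only on $u$ and a number depending only on $v$. Indeed, we compare names of pieces, names of vertices, and $f_a(u)-f_{a'}(u)$ with $f_{b'}(v)-f_b(v)$.

Represent each $v$ by the point formed by its numbers. For a given $u$, the condition describes $O(1)$ disjoint boxes in constant dimension. A range tree reports the count, sum and maximum of $f_b(v)$ over these boxes in polylogarithmic time. Adding $f_a(u)$ to each value and combining all choices of $J$, $a$ and $b$ proves the theorem. ∎

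## 6 Proof of Lemma 11

Set $R'=2R+\kappa+\theta$ and $m=h(2R'+1)$. From now on a wire means an $m$-wire, and disjoint means vertex-disjoint.

**Claim 18.** *If $c$ has a wire, then there are $h$ pairwise disjoint balls $Z_1,\dots,Z_h$ of radius $R'$, each of which meets every wire of $c$.*

*Proof.* Let $t_j=\ell(c)-R-\kappa-j\theta$. Let $x_0,\dots,x_m$ be the ends of the steps of a wire. Since $|\ell(x_0)-\ell(c)|\le R$, we have
$$t_j+\kappa\le\ell(x_j)\le t_j+2R+\kappa.$$
We show by induction that $(c|x_j)\ge t_j$. For $j=0$ this follows from (1). Inequality (1) also gives $(x_j|x_{j+1})\ge\ell(x_j)-\kappa\ge t_j$. By hyperbolicity, $(c|x_{j+1})\ge t_j-\delta\ge t_{j+1}$.

From $\ell(x_m)\ge0$ we get $t_m\ge-R'$, so $t_j\ge0$ for $j\le m-R'$. For these $j$, Lemma 6(a) gives $d(x_j,c[t_j])\le2R+\kappa+\theta=R'$.

Let $Z_i$ be the ball of radius $R'$ around $c[t_j]$, where $j=(i-1)(2R'+1)$. These balls do not depend on the wire. They are disjoint because the levels of their centres differ by more than $2R'$. ∎

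For a wire $Q$ and $i\le h$, fix a shortest path from the centre of $Z_i$ to $Q$, and call it the $i$-th *leg* of $Q$. It lies in $Z_i$, has at most $R'+1$ vertices, and meets $Q$ only in its last vertex.

**Claim 19.** *There is a constant $N$ such that no vertex has more than $N$ pairwise disjoint wires. If $G$ has no $K_h$ minor, then $N=O(h^2R')$.*

*Proof.* Consider a family of disjoint wires of $c$. Let $Y(Q)$ be the vertex set of $Q$ and its legs. Its size is at most $p=m\kappa+1+h(R'+1)$, and at most $p$ of the wires have the same set $Y(Q)$.

The sunflower lemma [10] says that any sufficiently large family of sets of size at most $p$ contains any prescribed number of sets whose pairwise intersections are all equal. So if there are enough wires, we can select $p+p^h\binom h2$ of them whose sets $Y(Q)$ pairwise intersect in the same set $K$. This set has size at most $p$ and contains the centres of all the balls.

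Discard the at most $p$ selected wires that meet $K$. For each remaining wire $Q$, let $a_i(Q)$ be the last vertex of its $i$-th leg that lies in $K$. By the pigeonhole principle, $\binom h2$ wires have the same tuple $(a_1,\dots,a_h)$. Its entries are distinct, because $a_i\in Z_i$.

For each of these wires $Q$, take $Q$ together with the part of each leg that comes after $a_i$. This subgraph is connected, lies in $Y(Q)\setminus K$, and contains a neighbour of every $a_i$. The subgraphs of different wires are disjoint. Using one of them for each pair $\{a_i,a_j\}$ gives a subdivision of $K_h$, a contradiction.

Now suppose $G$ has no $K_h$ minor. Say that two wires of the family *conflict* if a leg of one meets the other. The legs of one wire meet at most $h(R'+1)$ wires. So the conflict graph has an orientation with out-degree at most $h(R'+1)$, and it can be coloured with $2h(R'+1)+1$ colours.

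If there are at least $h(2h(R'+1)+1)$ wires, then some $h$ of them have no conflicts among themselves. None of these contains a centre, since each centre lies on a leg of every wire. For each $i$, take the union of their $i$-th legs without the last vertices. This set is connected, lies in $Z_i$, avoids all $h$ wires, and is adjacent to each of them. We obtain a $K_{h,h}$ minor and hence a $K_h$ minor, a contradiction. ∎

Let $H(c)$ be the union of a maximal family of disjoint wires of $c$. It meets every wire of $c$, lies within distance $R+m\kappa$ of $c$, and has at most $q=N(m\kappa+1)$ vertices. For fixed $h$ and $\lambda$ we have $R',m,\kappa=O(\delta)$, so $q=O(\delta^3)$ in the minor-free case. Only the running time remains.

**Claim 20.** *The sets $H(c)$ can be computed in $O(n)$ total time.*

*Proof.* Say that a subfamily *represents* a family $\mathcal F$ if every set of at most $q$ vertices that is avoided by a member of $\mathcal F$ is also avoided by a member of the subfamily. Representation is transitive. It is preserved by taking unions of families and by adding a fixed vertex to all members. For sets of bounded size, Lemma 8 finds a representing subfamily of constant size in linear time.

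For a vertex $x$ and a sequence $\sigma$ over $\{-1,0,1\}$ of length at most $m\kappa$, let $\mathcal F(x,\sigma)$ consist of the vertex sets of the walks from $x$ whose level changes are $\sigma$. For the empty sequence it is $\{\{x\}\}$. For $\sigma=\sigma_1\sigma'$, it is obtained by adding $x$ to the members of $\mathcal F(x',\sigma')$, over all neighbours $x'$ of level $\ell(x)+\sigma_1$. By induction on the length of $\sigma$, we get a constant-size representative of each family in $O(1+\deg x)$ time.

Whether a walk is a concatenation of $m$ steps depends only on $\sigma$. So we can represent the family of all such walks from $x$. Next we take unions over closed neighbourhoods $R$ times, reducing the families after each round. This gives a constant-size representative of the wires of every vertex $c$, in $O(|V|+|E|)=O(n)$ total time.

Finally, pick disjoint members of this representative greedily. By Claim 19, their union never has more than $q$ vertices. When no member of the representative avoids the union, no wire of $c$ does, so the chosen family is maximal. ∎

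## 7 Conclusion

In a hyperbolic graph that excludes a topological minor, a constant number of trees with constantly many portals per node describes all shortest paths. Exact spanners, oracles, labels and eccentricities then cost about as much as they do in trees, even when the treewidth is polynomial. These results concern graph metrics, and they do not change the dependence on $\varepsilon$ for arbitrary point sets in continuous hyperbolic space.

Some questions remain. For minor-free graphs our structure has size polynomial in $\delta$, but the constant in Theorem 4 is exponential. Can the diameter of these graphs be found in $\delta^{O(1)}n$ time? Can the logarithmic factors be removed for real lengths? Finally, is there a finitely presented group that is not hyperbolic, but in which every finite set $P$ has an exact Steiner spanner with $O(|P|)$ edges? The group $\mathbb Z^2$ with its standard generators is not an example [16], and a negative answer would give a new characterisation of Gromov's hyperbolic groups [18].
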